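\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\title{Exact Solution of the Quasiparticle Model\\ of the QCD Plasma at Finite $T$ and $\mu$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the flow equation which carries the quasiparticle model of the QCD plasma from $\mu=0$ to finite chemical potential. For vanishing rest masses its characteristics are lines of constant $\epsilon-3p$, and the pressure on the whole $\mu$--$T$ plane is the upper envelope of a family of bag models. This fixes the pressure where characteristics cross, and gives formulas for the phase line and the critical chemical potential. The same construction continues a zero-density fit with arbitrary masses to three independent flavor chemical potentials. We prove that the resulting equation of state is stable and has $c_s^2\le1/3$. For any choice of masses, the isobar starting from $T_*$ cannot reach $T=0$ below $\mu_B=3\pi(7/15)^{1/4}T_*$.
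\end{abstract}

\section{Introduction}

The equation of state (EoS) of QCD at temperature $T$ and quark chemical potential $\mu$ is needed for heavy ion collisions and for compact stars. At $\mu=0$ it is known from the lattice in the continuum limit \cite{WB,HotQCD}. At $\mu\neq0$ the sign problem prevents importance sampling, and one mostly extrapolates. The leading schemes follow contours of constant normalized baryon density \cite{Tprime} or of constant entropy density \cite{Shah}; see Ref.~\cite{Best} for a comparison. They are expansions around $\mu=0$, and thermodynamic stability is not built into them.

Quasiparticle models \cite{GY,LH} offer a way to reach all densities. Peshier, K\"ampfer and Soff \cite{PKS1,PKS2} noticed that the Maxwell relation becomes a flow equation for the effective coupling, so that data at $\mu=0$ determine the EoS elsewhere. Szab\'o and T\'oth \cite{ST} integrated this equation numerically for $2+1$ flavors and found agreement with lattice results at finite $\mu$ at the level of a few percent. Their phase line ends at $\mu_B\approx1800$~MeV, and together with extrapolated lattice lines they estimated $\mu_B^{\rm crit}\approx1400\ldots2000$~MeV. The model was later supplemented with full hard thermal loop (HTL) propagators \cite{RR,SBK}, a second chemical potential \cite{BK} and momentum dependent masses \cite{Ma}. The most recent version \cite{Kadam} relaxes the ideal gas form of the quark density, and fits the entropy and the susceptibilities $\chi_2^B$, $\chi_4^B$ within $0.3\%$, $1.5\%$ and $3.9\%$.

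Little is known analytically. The characteristics of the flow equation were found in the limit of zero coupling \cite{PKS1}. A gap equation is available when the masses derive from a mean field potential \cite{BST}. Ivanov, Skokov and Toneev \cite{IST} constructed such a potential for $N_f=N_c$ and left the general case open. Numerically the characteristics intersect near $T_c$, and the solution is regarded as ambiguous there \cite{PKS2,ST}. To our knowledge neither a general solution nor a proof of stability has been given. The goal of the present paper is to provide these through the formula
\begin{equation}\label{env}
p(T,\mu)=\max_{t}\Big[P_t(T,\mu)-\tfrac14I_0(t)\Big].
\end{equation}
Here $I_0(t)$ is the interaction measure at $\mu=0$ and temperature $t$, and $P_t$ is a scale invariant pressure. Envelopes of this kind are a classical tool for Hamilton--Jacobi equations \cite{Hopf}. What is new is that the flow equation admits one, and what follows from it.

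Section 2 recalls the model. In Section 3 we prove eq.~(\ref{env}) for vanishing rest masses, and then use it to construct a stable EoS for arbitrary masses. Section 4 derives the consequences which can be confronted with lattice results, and Section 5 concludes. No simulation or numerical fit is used.

\section{Quasiparticle model}

We follow Refs.~\cite{PKS1,ST}. The plasma consists of gluons and $N_f$ quark flavors with effective masses $m_i$, and its pressure is
\begin{equation}\label{pid}
p=\sum_ip_i^{ID}(T,\mu_i,m_i^2)-B,\qquad
p_i^{ID}=d_i\int\frac{d^3k}{(2\pi)^3}\,T\,h_i\Big(\frac{\mu_i-\sqrt{k^2+m_i^2}}{T}\Big).
\end{equation}
Here $h_i(u)=\pm\ln(1\pm e^u)$ for fermions and bosons, the $d_i$ are multiplicities, and antiquarks are counted as separate species. The function $B$ is such that the entropy density $s$ and the quark densities keep their ideal gas form.

Unless stated otherwise, each flavor has chemical potential $\mu$, $-\mu$ or $0$, with $\mu\ge0$, and $n=\partial p/\partial\mu$. Ref.~\cite{ST} takes $(\mu_u,\mu_d,\mu_s)=(\mu,\mu,0)$ and $\mu=\mu_B/3$. For three colors the masses are
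\begin{align}
m_q^2&=m_{0q}^2+2m_{0q}\omega_q+2\omega_q^2,\qquad
\omega_q^2=\frac{G^2}{6}\Big(T^2+\frac{\mu_q^2}{\pi^2}\Big),\label{mq}\\
m_g^2&=\frac{G^2}{6}\Big[\Big(3+\frac{N_f}2\Big)T^2+\frac{3}{2\pi^2}\sum_q\mu_q^2\Big],\label{mg}
\end{align}
where $m_{0q}$ are the rest masses and $G$ is the effective coupling.

Thus $s$ and $n$ are given functions of $(T,\mu,G)$, whose partial derivatives we denote by subscripts. The Maxwell relation is the flow equation
\begin{equation}\label{flow}
s_G\frac{\partial G}{\partial\mu}-n_G\frac{\partial G}{\partial T}=n_T-s_\mu .
\end{equation}
Its characteristics are the integral curves of $(\dot T,\dot\mu,\dot G)=(-n_G,\,s_G,\,n_T-s_\mu)$. They carry the pressure according to $dp=s\,dT+n\,d\mu$, and they satisfy
\begin{equation}\label{char}
s_G\,dT+n_G\,d\mu=0 .
\end{equation}

For $m_{0q}=0$ the model has three properties, which are all that we need to solve it.
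\begin{itemize}
\item[(a)] At fixed $G$, the densities $s$ and $n$ are smooth for $T>0$ and homogeneous of degree three in $(T,\mu)$. They are even and odd in $\mu$, respectively.
\item[(b)] We have $s>0$ and $s_G<0$. For $\mu>0$ we also have $n>0$ and $n_G<0$.
\item[(c)] For $G\to\infty$ both densities vanish. For $G\to0$ they tend to the derivatives of the Stefan--Boltzmann pressure $p^{SB}=T^4\varphi^{SB}(\mu/T)$.
\end{itemize}
Properties (a) and (c) are immediate. For (b), note that the entropy of each species and the net density of each flavor are integrals over energies $\omega>m_i$ of $\omega\sqrt{\omega^2-m_i^2}$ times a positive function independent of $m_i$. They therefore decrease with the masses.

The input is a smooth zero-density pressure $p_0(T)$ for $T\ge T_1$, where $T_1$ is the lowest temperature at which one wants to use the model, typically $T_c$. Let $s_0=p_0'$, and let $c_0$ be the speed of sound at $\mu=0$. We define
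\begin{equation}
S(T)=\frac{s_0}{4T^3},\qquad I_0(T)=Ts_0-4p_0 .
\end{equation}
Differentiation gives
\begin{equation}\label{Iprime}
I_0'=4T^4S',\qquad \frac{TS'}{S}=\frac1{c_0^2}-3 .
\end{equation}
We assume throughout that
\begin{equation}\label{input}
0<S<\varphi^{SB}(0),\qquad S'>0,\qquad I_0(T_1)>0,\qquad I_0(T)\to\infty\quad(T\to\infty).
\end{equation}
The lattice EoS \cite{WB,HotQCD}, continued to high $T$ by perturbation theory, is of this kind. By (b) and (c), $S(T)$ determines the coupling on the axis $\mu=0$.

Below $T_1$ we keep this coupling constant, so that $S$ and $I_0$ stay at their values at $T_1$. As we shall see, this convention only affects points below the characteristic starting from $T_1$.

\section{Solution of the flow equation}

\paragraph{A conservation law.}
Let $D=T\partial_T+\mu\partial_\mu$. The interaction measure is $I=\epsilon-3p=(D-4)p$, hence $\partial I/\partial T=(D-3)s$ and $\partial I/\partial\mu=(D-3)n$. By (a), only the variation of $G$ survives on the right hand sides:
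\begin{equation}\label{gradI}
dI=(DG)\,(s_G\,dT+n_G\,d\mu).
\end{equation}
Comparing with eq.~(\ref{char}), we find that \emph{$\epsilon-3p$ is constant along the characteristics, at any value of the coupling}. Only homogeneity was used, so this also holds for the HTL models \cite{RR,SBK} with massless quarks.

\paragraph{Scale invariant solutions.}
Put $x=\mu/T$. By (b) and (c), at fixed $x\ge0$ the map
\[
G\mapsto\varphi=\frac{Ts+\mu n}{4T^4}
\]
is a decreasing diffeomorphism of $(0,\infty)$ onto $(0,\varphi^{SB}(x))$. We can therefore eliminate $G$ and write $n/T^3=\nu(x,\varphi)$. This function satisfies
\begin{equation}\label{nu}
\frac{\partial\nu}{\partial\varphi}=\frac{4n_G}{s_G+xn_G}\ge0,\qquad x\frac{\partial\nu}{\partial\varphi}<4,\qquad x\nu<4\varphi .
\end{equation}
Define $\varphi(x;S)$ by the ordinary differential equation
\begin{equation}\label{ode}
\frac{d\varphi}{dx}=\nu(x,\varphi),\qquad\varphi(0;S)=S\in(0,\varphi^{SB}(0)).
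\end{equation}
For given multiplicities, this equation contains no lattice data.

Since $0\le\nu\le d\varphi^{SB}/dx$, both $\varphi$ and $\varphi^{SB}-\varphi$ are non-decreasing. The solution therefore stays away from the boundary of the domain and exists for all $x\ge0$. Its derivative with respect to the initial value obeys
\begin{equation}\label{phiS}
\frac{d\ln\varphi_S}{dx}=\frac{\partial\nu}{\partial\varphi},\qquad\varphi_S(0;S)=1,
\end{equation}
so $\varphi_S\ge1$. Now set
\begin{equation}\label{Pt}
P_t(T,\mu)=T^4\varphi(\mu/T;S(t)).
\end{equation}
Eq.~(\ref{ode}) states that $\partial P_t/\partial\mu=n$. Homogeneity gives $DP_t=4P_t=Ts+\mu n$, and hence $\partial P_t/\partial T=s$. Thus each $P_t$ is an exact solution of the model, with a constant coupling along the axis $\mu=0$. The same is true of the bag model
\begin{equation}
\Phi(T,\mu;t)=P_t(T,\mu)-\tfrac14I_0(t),
\end{equation}
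which has the pressure $p_0(t)$ and the entropy density $s_0(t)$ at the point $(t,0)$.

\paragraph{The envelope.}
The main result is the following. \emph{Assume (a)--(c) and eq.~(\ref{input}). The characteristic starting from $(t,0)$, $t\ge T_1$, is the curve}
\begin{equation}\label{curve}
T=t\,\varphi_S(x;S(t))^{-1/4},\qquad\mu=xT,\qquad0\le x<\infty .
\end{equation}
\emph{Every point with $T>0$, $\mu\ge0$ lies on at least one characteristic. The largest of the pressures carried to it is}
\begin{equation}\label{main}
p(T,\mu)=\max_{t\ge T_1}\Phi(T,\mu;t).
\end{equation}
Where the characteristic is unique, this is the usual solution. Where it is not, eq.~(\ref{main}) gives the branch selected by the Gibbs criterion.

To prove this, note that the graph of a solution of eq.~(\ref{flow}) consists of characteristics. The characteristic from $(t,0)$ starts on the graph of the coupling belonging to $P_t$, so it stays on that graph and carries the pressure $\Phi(T,\mu;t)$. In the variables $(T,x)$, eqs.~(\ref{char}) and (\ref{nu}) give
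\[
\frac{d\ln T}{dx}=-\frac{n_G}{s_G+xn_G}=-\frac14\frac{\partial\nu}{\partial\varphi}.
\]
By eq.~(\ref{phiS}), $T^4\varphi_S$ is then constant, which is eq.~(\ref{curve}). For $t<T_1$ the same argument applies with $S(T_1)$ in place of $S(t)$. These characteristics fill the region below the one from $T_1$, and they all carry $\Phi(T,\mu;T_1)$. So no characteristic carries more than the maximum in eq.~(\ref{main}).

This maximum exists, because $P_t\le p^{SB}$ and $I_0\to\infty$. By eq.~(\ref{Iprime}),
\begin{equation}\label{Phit}
\frac{\partial\Phi}{\partial t}=S'(t)\big[T^4\varphi_S(x;S(t))-t^4\big].
\end{equation}
If a maximizer $t_*$ exceeds $T_1$, the bracket vanishes and the point lies on the characteristic from $t_*$. If $t_*=T_1$, the bracket is non-positive and the point lies on the characteristic from $T\varphi_S^{1/4}\le T_1$. In both cases a characteristic carries the maximum, and the proof is complete.

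The solution extends to $T=0$. By eqs.~(\ref{nu}) and (\ref{phiS}), both $\varphi/x^4$ and $\varphi_S/x^4$ decrease with $x$. Hence $\psi(S)=\lim_{x\to\infty}\varphi(x;S)/x^4$ exists, the convergence is locally uniform in $S$, and
\begin{equation}\label{cold}
p(0,\mu)=\max_{t\ge T_1}\Big[\psi(S(t))\,\mu^4-\tfrac14I_0(t)\Big].
\end{equation}

\paragraph{Intersecting characteristics.}
The maximizer is non-decreasing in both $T$ and $\mu$. Indeed, for $t>t'$ the solution $P_t$ has a smaller coupling than $P_{t'}$ at every point. By (b), $P_t-P_{t'}$ is then strictly increasing in $T$ and in $\mu$. Once $t$ is at least as good as $t'$, it is strictly better at all larger $T$ and $\mu$.

Let $K(x,S)=S\varphi_{SS}/\varphi_S$, which is again independent of the data, and put
\begin{equation}\label{crit}
R(x,t)=\Big(\frac1{c_0^2(t)}-3\Big)K(x,S(t)).
\end{equation}
On a ray of fixed $x$, eq.~(\ref{curve}) gives $d\ln T/d\ln t=1-R/4$. \emph{If $R<4$ for all $t\ge T_1$, exactly one characteristic passes through each point of the ray. If $R>4$ for some $t$, the pressure (\ref{main}) has a first order transition on the ray.}

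The first statement holds because $T$ then increases with $t$. For the second, eq.~(\ref{Phit}) gives $\partial_t^2\Phi=t^3S'(R-4)$ at a stationary point. A whole interval of $t$ therefore never maximizes $\Phi$ on this ray. But $t_*$ tends to $T_1$ for $T\to0$, and $t_*\ge T$ by eq.~(\ref{Phit}) and $\varphi_S\ge1$. So $t_*$ jumps from some $t_-$ to some $t_+$, and $\epsilon=3p+I$ jumps by $I_0(t_+)-I_0(t_-)>0$.

The intersections seen numerically thus occur when the EoS at $\mu=0$ is softer than a threshold fixed by the model. The use of crossing contours to locate a first order line is familiar from Ref.~\cite{Shah}.

\paragraph{General envelopes.}
Several properties of eq.~(\ref{main}) do not depend on the origin of $P_t$. Let $\mu$ now stand for any number of chemical potentials, and let $y=(T,\mu)$. Consider any family $P_t(y)$, smooth in $(t,y)$ for $T>0$ and locally bounded in $y$ uniformly in $t$. Suppose that $P_t$ is even in $\mu$ and homogeneous of degree four, with $P_t(T,0)=S(t)T^4$. Define $p$ by eq.~(\ref{main}).

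(i) \emph{The zero-density EoS is reproduced exactly.} At $\mu=0$ we have $\partial_t\Phi=S'(t)(T^4-t^4)$. So $t_*=T$ and $p=p_0(T)$ for $T\ge T_1$.

(ii) \emph{Wherever $p$ is differentiable,}
\begin{equation}\label{grad}
\nabla p=\nabla P_{t_*},\qquad w\equiv\epsilon+p=4P_{t_*},\qquad\epsilon-3p=I_0(t_*).
\end{equation}
The first equation holds because $p-\Phi(\cdot\,;t_*)$ is non-negative and vanishes at the point considered. The others follow from homogeneity. Since $p$ is locally Lipschitz, it is differentiable almost everywhere.

(iii) \emph{If every $P_t$ is convex in $y$, then $p$ is convex and the adiabatic speed of sound obeys $0\le c_s^2\le1/3$ wherever it is defined.} A maximum of convex functions is convex, and this is thermodynamic stability.

For the speed of sound, let $H$ and $H_*$ be the Hessians of $p$ and $P_{t_*}$. The touching property used in (ii) gives $H\ge H_*\ge0$. Homogeneity gives $H_*y=3\nabla p$ and $y\cdot H_*y=3w$. The Cauchy--Schwarz inequality for $H_*$ then yields, for every vector $v$,
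\begin{equation}\label{CS}
v\cdot Hv\ge v\cdot H_*v\ge\frac{3(v\cdot\nabla p)^2}{w}.
\end{equation}
An adiabatic compression rescales all densities by the same factor, so it has a direction $v$ with $Hv=\nabla p$. Along it $d\epsilon=y\cdot Hv=w$ and $dp=v\cdot\nabla p=v\cdot Hv$. Eq.~(\ref{CS}) becomes $c_s^2\ge3c_s^4$, as claimed.

\paragraph{Arbitrary masses and chemical potentials.}
Fixed rest masses violate (a), and we do not solve eq.~(\ref{flow}) in their presence. The envelope nevertheless gives an explicit quasiparticle EoS for this case, and for independent $\mu_u,\mu_d,\mu_s$.

Take any zero-density fit with smooth positive masses $m_i(t)$ whose pressure $p_0$ satisfies eq.~(\ref{input}). The masses may contain rest masses and need not have the form (\ref{mq}), (\ref{mg}). Let $\sigma_i=-\partial p_i^{ID}/\partial m_i^2>0$, and evaluate at $(t,0)$
\begin{equation}
\Theta(t)=\sum_i(\epsilon_i^{ID}-3p_i^{ID})=2\sum_im_i^2\sigma_i .
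\end{equation}
We define
\begin{equation}\label{maxmin}
p(T,\mu_u,\mu_d,\mu_s)=\max_{t\ge T_1}\,\min_{\lambda\ge0}\Big[\sum_ip_i^{ID}\big(T,\mu_i,\lambda m_i^2(t)\big)+\frac{\lambda^2\Theta(t)-I_0(t)}{4}\Big].
\end{equation}
\emph{This pressure has entropy and quark densities of the ideal gas form. It reproduces the pressure and all second order susceptibilities of the fit. It is stable, with $c_s^2\le1/3$, at all temperatures and chemical potentials.}

To see this, call $P_t$ the minimum over $\lambda$ without the term $-I_0/4$. The functions $h_i$ in eq.~(\ref{pid}) are convex and increasing. Hence $Th_i(z/T)$ is jointly convex in $(T,z)$ and increasing in $z$. Moreover $z=\mu_i-\sqrt{k^2+\lambda m_i^2}$ is convex in $(\mu_i,\lambda)$. The bracket in eq.~(\ref{maxmin}) is therefore jointly convex in $(y,\lambda)$, and its minimum over $\lambda$ is convex in $y$.

The bracket is strictly convex in $\lambda$ and has negative slope at $\lambda=0$. So the minimizer is unique, positive and smooth, and it solves
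\begin{equation}\label{gap}
\sum_im_i^2(t)\,\sigma_i\big(T,\mu_i,\lambda m_i^2(t)\big)=\tfrac12\lambda\,\Theta(t).
\end{equation}
The scaling $(y,\lambda)\to(ay,a^2\lambda)$ shows that $P_t$ is homogeneous of degree four. The choice $\lambda=0$ shows that $P_t\le p^{SB}$. At $(t,0)$ eq.~(\ref{gap}) is solved by $\lambda=1$, so that
\[
P_t(t,0)=\sum_ip_i^{ID}+\tfrac14\Theta=\tfrac14ts_0(t)=S(t)t^4 .
\]
Hence (i)--(iii) apply.

By eq.~(\ref{grad}) and stationarity in $\lambda$, the densities are those of ideal gases with squared masses $\lambda m_i^2(t_*)$. Each flavor density vanishes with its own chemical potential. Its first derivatives at $\mu=0$ therefore involve only the masses $m_i(T)$ of the fit. This completes the proof.

In particular, eq.~(\ref{maxmin}) agrees through order $\mu^2$ with the massive model of Ref.~\cite{ST}. Beyond this order it is in general a different continuation.

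For three massless flavors with a common $\mu$ the two constructions coincide. There eqs.~(\ref{mq}) and (\ref{mg}) give $m_g=\frac32m_q$ identically. The present $P_t$ then has the densities of the model with $G^2=3\lambda m_q^2(t)/(T^2+\mu^2/\pi^2)$, so it solves eq.~(\ref{ode}). In this special case eq.~(\ref{gap}) is a gap equation of the type found in Ref.~\cite{IST}.

\section{Comparison with lattice results}

\paragraph{Pressure and susceptibilities.}
Consider one chemical potential. Write $\hat s=s_0/T^3=4S$ and $\chi_k=\partial^k(p/T^4)/\partial x^k$ at $x=0$, and expand
\[
P_t=T^4\big[S(t)+a_2(t)x^2+a_4(t)x^4+\dots\big].
\]
For $T>T_1$ and $x=0$ the maximum at $t=T$ is unique and non-degenerate, with $\partial_t^2\Phi=-4T^3S'$. For small $x$ it moves to $t_*=T+Ta_2'x^2/(4S')+O(x^4)$. This shift adds $T^5a_2'^2x^4/(8S')$ to the pressure. Therefore
\begin{equation}\label{chi}
\chi_2=2a_2,\qquad\chi_4=24a_4+\frac{3\,(T\chi_2')^2}{T\hat s'} .
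\end{equation}
The last term is common to all envelopes and contains only measured quantities. It is large where $\chi_2$ changes rapidly. This fits the observation of Ref.~\cite{ST} that the $\mu$ independence of $\Delta p/\Delta p^{SB}$, with $\Delta p=p(T,\mu)-p_0(T)$, is least accurate near $T_c$.

The masses (\ref{mq}), (\ref{mg}) are known to underestimate the continuum susceptibilities \cite{Plumari,Kadam}. If one gives up the ideal gas form of the densities, eq.~(\ref{chi}) shows how to remove this discrepancy. Take the lattice functions $\chi_2>0$ and $\chi_4$, and define $a_4$ by eq.~(\ref{chi}). Assuming that $\chi_2$ and $a_4$ are bounded, put
\begin{equation}\label{poly}
p(T,\mu)=\max_{t\ge T_1}\Big[S(t)T^4+\tfrac12\chi_2(t)T^2\mu^2+a_4(t)\mu^4-\tfrac14I_0(t)\Big].
\end{equation}
\emph{This EoS reproduces $p_0$, $\chi_2$ and $\chi_4$ exactly for $T>T_1$. It is stable, with $c_s^2\le1/3$, on the whole plane if the data satisfy, for all $T\ge T_1$,}
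\begin{equation}\label{cond}
\chi_4\ge\frac{3\,(T\chi_2')^2}{T\hat s'}+\frac{2\chi_2^2}{3\hat s}.
\end{equation}

Indeed, the Hessian determinant of the quartic polynomial in eq.~(\ref{poly}) is
\[
24Sa_2T^4+12(12Sa_4-a_2^2)T^2\mu^2+24a_2a_4\mu^4 .
\]
For positive $S,a_2,a_4$ it is non-negative exactly when $r=a_2/\sqrt{Sa_4}$ obeys $r^2-12\le4r$, that is $r\le6$. This is eq.~(\ref{cond}). The diagonal entries of the Hessian are non-negative, so (iii) applies.

The three inputs fitted in Ref.~\cite{Kadam} are thus matched without residual error, and stability reduces to one inequality at $\mu=0$. For baryon number in the Stefan--Boltzmann limit this inequality reads $0.0225\ge0.0036$. We have not tested it on the lattice tables.

\paragraph{The phase line.}
Ref.~\cite{ST} defines the phase line by a condition on the pressure. By eq.~(\ref{main}), $p\ge p_*$ holds exactly when one of the bag models reaches $p_*$. For $p_*\ge0$ the line $p=p_*$ and its end point at $T=0$ are therefore
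\begin{equation}\label{line}
T^4=\min_{t\ge T_1}\frac{p_*+I_0(t)/4}{\varphi(x;S(t))},\qquad
\big(\mu^{\rm crit}\big)^4=\min_{t\ge T_1}\frac{p_*+I_0(t)/4}{\psi(S(t))}.
\end{equation}
For the criterion $p=\kappa p^{SB}$, one sets $p_*=0$ and replaces $\varphi$ by the positive part of $\varphi-\kappa\varphi^{SB}$, and likewise for $\psi$. Each single value of $t$ gives an upper bound.

For three massless flavors with a common $\mu$ and the standard multiplicities, $\psi$ is explicit. Let $z=m_q(t)/t$, and let $v$ be the Fermi velocity of the solution $P_t$ at $T=0$. The entropy fixes $z$ through
\begin{equation}
\hat s(t)=\frac{z^3}{2\pi^2}\sum_{j\ge1}\frac1j\Big[36(-1)^{j+1}K_3(jz)+54K_3(\tfrac32jz)\Big].
\end{equation}
By eq.~(\ref{gap}), $(\sigma_q+\frac94\sigma_g)/m_q^2$ is constant on $P_t$. Here $\sigma_q$ includes all quarks and antiquarks, and $m_q$ is the local mass. Equating its values at $T=0$ and at $\mu=0$ gives
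\begin{equation}
\frac{v}{1-v^2}-\operatorname{artanh}v=\frac4z\sum_{j\ge1}\frac1j\Big[(-1)^{j+1}K_1(jz)+\tfrac32K_1(\tfrac32jz)\Big].
\end{equation}
At $T=0$ we have $4\psi\mu^3=n=3(v\mu)^3/\pi^2$. Hence
\begin{equation}\label{mucrit}
\mu_B^{\rm crit}=3\min_{t\ge T_1}\Big[\frac{\pi^2\big(4p_*+I_0(t)\big)}{3v(t)^3}\Big]^{1/4}.
\end{equation}

As an illustration take $z=3$. Tabulated Bessel functions give $\hat s=7.11$ and $v=0.429$, so the zero pressure point obeys $\mu_B^{\rm crit}\le7.63\,I_0(t)^{1/4}$. In round numbers, the continuum EoS \cite{HotQCD} has this entropy at $t\approx170$~MeV, where $I_0/t^4\approx3.2$. This yields $\mu_B^{\rm crit}\lesssim1.7$~GeV for this version of the model, without a fitted coupling.

There is also a lower bound which needs no assumption on the masses. \emph{Let $s$ and $n$ have the ideal gas form, with arbitrary multiplicities and arbitrary functions $m_i(T,\mu)$. Then the isobar starting from $(T_*,0)$ satisfies}
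\begin{equation}\label{iso}
T^4+\frac{30}{7\pi^2}T^2\mu^2+\frac{15}{7\pi^4}\mu^4\ge T_*^4 .
\end{equation}

To prove this, use units with $T=1$ and let $F_\pm=[2+2\cosh(\omega\mp x)]^{-1}$. For one charged flavor, integration by parts gives
\begin{align*}
n&=\frac d{6\pi^2}\int_m^\infty d\omega\,(\omega^2-m^2)^{3/2}(F_+-F_-),\\
w&=\frac d{6\pi^2}\int_m^\infty d\omega\,(\omega^2-m^2)^{3/2}\,\omega\,(F_++F_-).
\end{align*}
So $w/n$ is the average, with the positive weight $(\omega^2-m^2)^{3/2}(F_+-F_-)$, of
\[
\omega\,\frac{F_++F_-}{F_+-F_-}=\frac{\omega\coth(\omega/2)+(\cosh x-1)\,\omega\coth\omega}{\sinh x}.
\]
This function increases with $\omega$. The mass multiplies the massless weight by $(1-m^2/\omega^2)_+^{3/2}$, which is non-decreasing. By Chebyshev's integral inequality it can only raise $w/n$. Gluons and flavors without chemical potential add to $w$ but not to $n$.

Since $w=Ts+\mu n$, the ratio $n/s$ of the plasma is at most that of a gas of massless quarks alone. The pressure of that gas is proportional to the left hand side of eq.~(\ref{iso}). Along the isobar $dT/d\mu=-n/s$, so this left hand side cannot decrease, which proves the claim.

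Equality is approached when the charged quarks are massless and all other species are very heavy, so the bound is optimal. With $\mu_B=3\mu$ it implies
\begin{equation}\label{lower}
\mu_B(T=0)\ge3\pi\Big(\frac7{15}\Big)^{1/4}T_*\approx7.79\,T_* .
\end{equation}
For $T_*=170$~MeV this is $1.32$~GeV. It applies to the massive model of Ref.~\cite{ST} for all values of its four fit parameters. No change of the masses can bring the isobar through $T_c$ down to the chemical potential of nuclear matter.

\paragraph{The speed of sound.}
For the solution (\ref{main}) of the flow equation, $\epsilon-3p=I_0(t_*)$ is positive and non-decreasing in $T$ and $\mu$. Hence $dp/d\epsilon\le1/3$ along every path on which neither $T$ nor $\mu$ decreases, in particular at fixed $\mu$. For three massless flavors with a common $\mu$, and for eq.~(\ref{maxmin}) with any masses, (iii) gives the same bound for the adiabatic speed of sound.

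At $T=0$ the bound holds in all these cases. There $p$ is a maximum of linear functions of $u=\mu^4$, so it is convex in $u$. Therefore $\epsilon-3p=4(u\,dp/du-p)$ is non-decreasing, and
\begin{equation}\label{conf}
c_s^2(T=0)\le\tfrac13,\qquad\epsilon-3p\ge I_0(T_1)>0 .
\end{equation}

This can be tested without a sign problem. The model does not distinguish $(\mu,\mu,0)$ from the isospin direction $(\mu,-\mu,0)$ \cite{PKS2}. Lattice simulations of cold isospin matter find $c_s^2>1/3$ and a negative interaction measure over a range of chemical potentials \cite{Brandt,Abbott1,Abbott2}. By eq.~(\ref{conf}), no zero-density input obeying eq.~(\ref{input}) can reproduce these results, either through the massless flow equation or through eq.~(\ref{maxmin}). Ref.~\cite{ST} warned that pairing limits the model at low temperature. Eq.~(\ref{conf}) shows that this limitation cannot be absorbed into the fit. For the same reason, the values of $\mu_B^{\rm crit}$ above refer to unpaired matter.

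\section{Conclusion}

We solved the flow equation of the quasiparticle model for vanishing rest masses and any number of flavors. The interaction measure is conserved along the characteristics. The pressure is an envelope of bag models, which are obtained from one ordinary differential equation independent of the lattice data. The envelope covers the whole $\mu$--$T$ plane, including the region of intersecting characteristics. It gives a criterion for a first order transition, and the phase line follows from a one-dimensional minimization.

For arbitrary masses and three independent chemical potentials, eq.~(\ref{maxmin}) continues a zero-density fit to a stable EoS with $c_s^2\le1/3$. Eq.~(\ref{poly}) matches the lattice $p_0$, $\chi_2$ and $\chi_4$ exactly, and has the same two properties under condition (\ref{cond}). The bound (\ref{lower}) holds for every choice of masses.

Two questions remain open. We have no exact solution of eq.~(\ref{flow}) with fixed rest masses. We have also not proved that its massless solution is convex when the mass ratios depend on $\mu/T$. Neither question arises for eq.~(\ref{maxmin}).

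\end{document}
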